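\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hG}{\widehat{G}}

\begin{document}

\title{Classifying and extending finite free actions of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free actions of a finite solvable group $G$ with $d$ generators on closed oriented surfaces are classified by $H_2(G)$ as soon as the quotient has genus at least $d+3$, whatever the order of $G$. We also determine how far the extension question of Reni and Zimmermann fails. Among free actions of groups of order at most $n$ which extend to a $3$-manifold but not to a handlebody, the largest quotient genus grows like $(\log n)^2$.
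\end{abstract}

\maketitle

\section{Introduction}

A free action of a finite group $G$ on a closed connected oriented surface $S$ has a {\it class} $c\in H_2(G)$, the image of the fundamental class of $S/G$. We call the genus $\gamma$ of $S/G$ the {\it quotient genus}. All actions are smooth and preserve the orientation, and two of them are {\it equivalent} if an orientation-preserving equivariant homeomorphism carries one to the other. An action {\it extends} if it is the boundary of an action, not necessarily free, on a compact oriented $3$-manifold.

The class $c$ decides whether a free action extends \cite{Sa,ASSU}. A question going back to Reni and Zimmermann \cite{RZ} asks whether an action which extends must extend to a handlebody. Hidalgo \cite{Hi} answered it negatively, with free actions of quotient genus two. For groups of odd order he also gave a criterion, which requires a search through the mapping class group orbit of the action. Behind the extension problem, therefore, lies Nielsen's problem of describing these orbits, that is, of classifying the actions up to equivalence.

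On this classification we recall the following results.
(i) The class is a complete invariant in every genus for cyclic groups (Nielsen \cite{Ni}), and for abelian and split metacyclic groups (Edmonds \cite{Ed}).
(ii) Two actions with the same class become equivalent after enough trivial handles are added to their quotients (Livingston \cite{Li}).
(iii) For each $G$, the class is a complete invariant when $\gamma$ is large enough (Dunfield and Thurston \cite{DT}; see \cite{CLP} for actions with fixed points). Their proof gives no bound.
(iv) The stabilizer of an action in the mapping class group satisfies homological stability, in a range linear in $|G|$ (Putman \cite{Pu}).

Much more is known for free actions on handlebodies. Let $d=d(G)$ be the least number of generators of $G$. A theorem of Dunwoody \cite{Du} implies that a solvable $G$ has only one such action for each quotient genus greater than $d$; see \cite{MW}.

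In this paper we prove the corresponding theorem for surfaces. {\it If $G$ is solvable and $\gamma\geq d+3$, then the class is a bijection from the equivalence classes of free actions of quotient genus $\gamma$ onto $H_2(G)$. Moreover, two trivial handles always suffice in {\rm (ii)}} (Theorem \ref{main}). The bound $d+3$ cannot be lowered below $d$. For an arbitrary finite group we obtain a range depending only on $d$ and on the index of the solvable radical (Theorem \ref{general}); no range depending on $d$ alone is possible. Actions with fixed points are classified in the same range (Corollary \ref{branched}).

In this range, extension to a handlebody becomes a property of the class (Theorem \ref{handle}). For instance, if $G$ is solvable and $\gamma\geq d+2$, an action which extends freely to some $3$-manifold extends freely to a handlebody. {\it For every finite group, the question of Reni and Zimmermann has a positive answer for free actions with $\gamma\geq 30(\log_2|G|)^2$, and this is sharp up to the constant} (Theorems \ref{handle} and \ref{sharp}).

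Let us outline the proof. Like Dunwoody, we lift along an abelian minimal normal subgroup $M$. For surfaces, an obstruction coming from $H_3(G/M)$ stops the direct induction. We therefore prove a stronger statement: every $3$-dimensional bordism between two actions is homologous to the mapping cylinder of an equivalence. One handle slide transfers this statement from $G$ to a semidirect product of $M$ by a free group. There it is proved inside two trivial handles, by moves modelled on the Eichler transformations used to cancel hyperbolic forms (compare \cite{HK}). The same two handles serve at every step of the induction, which is why the order of $G$ plays no role.

\section{Preliminaries}

\subsection{Free actions as tuples}
Let $F_\gamma$ be the free group on $x_1,y_1,\dots,x_\gamma,y_\gamma$ and let $\zeta=\prod_i[x_i,y_i]$, where $[a,b]=aba^{-1}b^{-1}$. Thus $F_\gamma$ is the fundamental group of the surface $\Sigma_\gamma$ of genus $\gamma$ with one boundary curve $\zeta$. Its mapping class group $\Mod_\gamma$ is the group of automorphisms of $F_\gamma$ fixing $\zeta$.

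A {\it tuple} of genus $\gamma$ in a group $G$ is a homomorphism $t:F_\gamma\to G$. We write it as a list of {\it handles} $(a_1,b_1;\dots;a_\gamma,b_\gamma)$ and put $\zeta(t)=\prod_i[a_i,b_i]$. We denote concatenation by $\oplus$ and the trivial handle $(1,1)$ by $\one$. The tuples $t$ and $t\phi$, for $\phi\in\Mod_\gamma$, are {\it equivalent}. Equivalence classes of free actions of quotient genus $\gamma$ correspond to equivalence classes of generating tuples of genus $\gamma$ with $\zeta(t)=1$.

\subsection{Some mapping classes}
We use the following moves. The first two can be applied to any consecutive handles, and one checks directly that they are automorphisms fixing $\zeta$.
\begin{itemize}
\item[(M1)] $r\oplus r'\mapsto r'\oplus\zeta(r')^{-1}r\,\zeta(r')$.
\item[(M2)] $(a,b;a',b')\mapsto(aa',\,ea';\,ea'e^{-1},\,b'e^{-1})$, where $e=a'^{-1}b$.
\item[(M3)] The group $\Mod_2$ acts on the first two handles. If their entries lie in an abelian group, it acts through the whole of ${\rm Sp}_4(\Z)$.
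\item[(M4)] For $w\in\langle x_i,y_i:i\geq2\rangle$ there is $\sigma_w\in\Mod_\gamma$ which fixes $x_1$ and which, modulo the normal closure of $x_1$, sends $y_1$ to $wy_1$ and fixes the other generators.
\item[(M5)] For $w\in\langle x_i,y_i:i\geq3\rangle$ there is an element of $\Mod_\gamma$ which, modulo the normal closure of $[x_2,y_2]$, sends $x_2,y_2$ to $wx_2w^{-1},wy_2w^{-1}$ and fixes the other generators.
\end{itemize}
For (M4), cut the surface along $x_1$ and push one of the two resulting holes around $w$. For (M5), push the whole second handle around $w$. See \cite{FM} for point pushing and for (M3).

\subsection{Bordisms of tuples}\label{Sec:bordism}
Let $C_*(G)$ be the normalized integral bar complex. {\it We always consider $3$-chains modulo boundaries.} For a tuple $t$, put $k_i=[a_i,b_i]$ and
$$z(t)=\sum_i\big([a_i|b_i]-[b_i|a_i]-[k_i|b_ia_i]+[k_1\cdots k_{i-1}|k_i]\big)\in C_2(G).$$
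Then $\partial z(t)=-[\zeta(t)]$, and $z(t)$ is the image of a fundamental cycle of $(\Sigma_\gamma,\partial\Sigma_\gamma)$. If $t$ defines a free action, $z(t)$ represents its class. A commuting handle $(a,b)$ contributes $z(a,b)=[a|b]-[b|a]$ and does not affect the other terms. This cycle is zero if $a=1$ or $b=1$. Its class $a\wedge b$ is called {\it toral}.

A {\it bordism} from $t$ to $t'$ is a $3$-chain $B$ with $\partial B=z(t')-z(t)$. Bordant tuples have the same value of $\zeta$. Given a central extension of $G$, let $\widetilde\zeta(t)$ be the product of the commutators of lifts of the entries of $t$. If $\zeta(t)=\zeta(t')$, then $\widetilde\zeta(t')\widetilde\zeta(t)^{-1}$ is, up to a fixed sign, the value of the cocycle of the extension on $z(t')-z(t)$. Hence bordant tuples have the same $\widetilde\zeta$. For a Schur cover of a finite group, whose kernel is $H_2(G)$, the converse holds too.

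Let $\phi:F_\gamma\to F_{\gamma'}$ be a homomorphism with $\phi(\zeta)=\zeta$. Free groups have $H_2=H_3=0$, so there is a unique bordism in $F_{\gamma'}$ from the identity tuple to $\phi$. Its image under a tuple $t$ is a bordism $B(t,\phi)$ from $t$ to $t\phi$. By uniqueness,
\begin{equation}\label{cocycle}
B(t,\phi\psi)=B(t,\phi)+B(t\phi,\psi).
\end{equation}
For $\phi\in\Mod_\gamma$ this is the chain carried by the mapping cylinder of $\phi$. If $t$ factors through a group with $H_3=0$, then $B(t,\phi)$ can be computed there, as the only chain with the right boundary.

A bordism from $t$ to $t'$ is {\it realized} if it equals $B(t,\phi)$ for some $\phi\in\Mod_\gamma$ with $t\phi=t'$. A generating tuple $t_0$ is {\it full} if every bordism to $t_0$ from a generating tuple of the same genus is realized.

\begin{lemm}\label{slide}
A handle $(1,a)$ of a tuple can be moved to any position, and $a$ can be multiplied on the left by any element of the subgroup generated by the other handles. Both operations realize the zero bordism.
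\end{lemm}
\begin{proof}
Use (M1) and (M4). If the handle is the $i$-th one, compute in the free group obtained from $F_\gamma$ by killing $x_i$. There the chain $z$ does not change.
\end{proof}

Conjugation by $a\in G$ is chain homotopic to the identity, through a natural prism operator $\Pi_a$. If the second handle $(m,n)$ of $t$ commutes, then (M5) realizes the bordism $\Pi_{t(w)}z(m,n)$. This is seen by computing in $F_1*\Z^2*F_{\gamma-2}$, which has $H_3=0$.

\subsection{Two extension criteria}
Let $M_0(G)$ be the subgroup of $H_2(G)$ generated by the toral classes, so that $H_2(G)/M_0(G)$ is the Bogomolov multiplier.

\begin{theo}[\cite{Sa,ASSU}]\label{samperton}
A free action of a finite group $G$ extends if and only if its class lies in $M_0(G)$.
\end{theo}

\begin{theo}[{\cite[Proposition 2]{Hi}}]\label{hidalgo}
A free action of $G$ of quotient genus at least two extends to a handlebody if it can be defined by a tuple all of whose handles commute. The converse holds if $|G|$ is odd.
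\end{theo}

\section{The classification of actions}

\subsection{The main theorem}

\begin{theo}\label{main}
Let $G$ be a finite solvable group and let $d=d(G)$.
\begin{enumerate}
\item If $c\in H_2(G)$ is the class of a free action of quotient genus $g$, then for each $\gamma\geq g+2$ there is, up to equivalence, exactly one free action of quotient genus $\gamma$ and class $c$.
\item Every $c\in H_2(G)$ is the class of a free action of quotient genus $d+1$.
\end{enumerate}
In particular, for $\gamma\geq d+3$ the class is a bijection from the equivalence classes of free actions of quotient genus $\gamma$ onto $H_2(G)$.
\end{theo}

For any finite group $G$, let $R$ be its largest solvable normal subgroup and put
$$\gamma_0(G)=\max\big\{d(G)+3,\ 30(\log_2|G/R|)^2\big\}.$$

\begin{theo}\label{general}
Let $G$ be a finite group and $\gamma\geq\gamma_0(G)$. Every tuple in $G$ is bordant to a full tuple of genus $\gamma$ of the form $\one\oplus\one\oplus s$. Hence bordant generating tuples of genus $\gamma$ are equivalent, and the free actions of quotient genus $\gamma$ are classified by $H_2(G)$.
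\end{theo}

Both theorems follow from three propositions. In the first two, $M$ is an abelian minimal normal subgroup of a finite group $G$, and a bar denotes the image in $Q=G/M$.

\begin{prop}\label{unique}
Let $s$ be a generating tuple in $G$ and let $t_0=\one\oplus\one\oplus s$. If $\bar t_0$ is full, then so is $t_0$.
\end{prop}

\begin{prop}\label{exist}
Let $t$ be a tuple in $G$, and let $\bar s$ be a generating tuple in $Q$, of genus $g\geq d(G)+1$, which is bordant to $\bar t$. Then $\bar s$ lifts to a generating tuple in $G$ which is bordant to $t$.
\end{prop}

\begin{prop}\label{base}
Let $Q$ be any finite group, $\lambda=\lfloor\log_{4/3}|Q|\rfloor$ and $h=2(\lambda+1)^2$. Every tuple in $Q$ is bordant to a generating tuple of any given genus $g\geq h$. Every generating tuple of genus $\gamma\geq2h$ is full.
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
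The group $G$ is obtained from $G/R$ by successive extensions by abelian minimal normal subgroups, and each intermediate group is generated by $d(G)$ elements. Every element of $H_2(G)$ is represented by some tuple with $\zeta=1$, by Hopf's formula.

If $G$ is solvable, we start from the trivial group, where all tuples are full and bordant. By Proposition \ref{unique}, $\one\oplus\one\oplus s$ is full for every generating tuple $s$ in $G$. By Proposition \ref{exist}, every tuple is bordant to a generating tuple of any given genus $g\geq d+1$. This proves both theorems in this case.

Otherwise $|G/R|\geq60$, and the number $h$ attached to $G/R$ satisfies
$$2h\leq4(2.41\log_2|G/R|+1)^2\leq30(\log_2|G/R|)^2.$$
Start from Proposition \ref{base} with $g=\gamma-2$, and lift by Propositions \ref{exist} and \ref{unique}.
\end{proof}

\subsection{Proof of Proposition \ref{unique}}
We write $M$ additively. It is an elementary abelian $p$-group, and any non-zero element generates it as a $G$-module. Let $B$ be a bordism to $t_0$ from a generating tuple $t$ of the same genus. To {\it apply} a mapping class $\phi$ will mean to replace $(t,B)$ by $(t\phi,B-B(t,\phi))$. By \eqref{cocycle}, we must reach $(t_0,0)$.

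\subsubsection*{Step 1: normalization modulo $M$}
As $\bar t_0$ is full, we may assume $\bar t=\bar t_0$ and $\bar B=0$. Then
$$t=(u,v;m,n)\oplus\rho,\qquad u,v,m,n\in M,\quad \bar\rho=\bar s.$$
If $u,v,m,n$ all vanish, then $\rho$ generates $G$, and Lemma \ref{slide} makes $v\neq0$. So by (M3) we may assume $u\neq0$. The bordisms used lie in $C_3(M)$, so we still have $\bar B=0$.

\subsubsection*{Step 2: replacing $Q$ by a free group}
Let $g$ be the genus of $s$, let $P=\langle x_i,y_i:i\geq3\rangle\cong F_g$, and let $K$ be the kernel of $\bar s:P\to Q$. Consider the fiber product $\hG=G\times_QP$, which contains $M\times K$. Every tuple $t'$ in $G$ lying over $\bar t_0$ has a unique lift $\hat t'$ to $\hG$ whose $P$-component is $\one\oplus\one\oplus{\rm id}$. We shall arrange that $B$ lifts to a bordism from $\hat t$ to $\hat t_0$.

Let $D_*$ be the kernel of $C_*(\hG)\to C_*(G)$. Then $H_2(D_*)=H_3(G,\hG)$, the homology of the mapping cone. For a bordism $B'$ from $t'$ to $t''$, both lying over $\bar t_0$, choose a lift $\hat B'\in C_3(\hG)$ and put
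$$o(B')=[\,z(\hat t'')-z(\hat t')-\partial\hat B'\,]\in H_2(D_*).$$
This class does not depend on the lift, and it is additive under composition of bordisms. It vanishes exactly when $B'$ lifts to a bordism from $\hat t'$ to $\hat t''$. Since $\bar B=0$, the class $o(B)$ lies in the kernel of $H_3(G,\hG)\to H_3(Q,P)$.

To find this kernel we use the relative Serre spectral sequence
$$E^2_{i,j}=H_i(Q,P;H_j(M))\Longrightarrow H_{i+j}(G,\hG).$$
As $P\to Q$ is onto with kernel $K$, we have $E^2_{i,j}=0$ for $i\leq1$ and $E^2_{2,1}=(M\otimes K^{\rm ab})_Q$. So the kernel is a quotient of $E^2_{2,1}$. Comparison with the same sequence for $M\times K\to M$, lying over $K\to1$, shows that the quotient map sends $a\otimes w$ to $\pm[z(a,w)]$. Since $u$ generates the module $M$, every element of $(M\otimes K^{\rm ab})_Q$ has the form $u\otimes w$. Hence $o(B)=-[z(u,w)]$ for some $w\in K$.

Put $t'=t\sigma_w$. By (M4), $t'$ lies over $\bar t_0$ and its first handle is $(u,v')$ for some $v'\in M$. The tuple $\hat t\sigma_w$ is the lift of $t'$ with $P$-component $(1,w)\oplus\one\oplus{\rm id}$. So it differs from $\hat t'$ only in its first handle, which is the commuting pair $(u,v'w)$. Using the lift $B(\hat t,\sigma_w)$ of $B(t,\sigma_w)$, we get
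$$o(B(t,\sigma_w))=[z(\hat t')-z(\hat t\sigma_w)]=[z(u,v')-z(u,v'w)]=-[z(u,w)].$$
The last equality holds in $H_2(M\times K)$, and hence in $H_2(D_*)$ because $M\times K\to M$ splits. After applying $\sigma_w$ we therefore have $o(B)=0$. Thus $B$ lifts to a bordism $\hat B$ from $\hat t=(u,v;m,n)\oplus\hat\rho$ to $\hat t_0=\one\oplus\one\oplus\hat s$, and still $u\neq0$.

\subsubsection*{Step 3: the tuples $\hat\rho$ and $\hat s$ coincide}
Embed $P$ in $\hG$ by $\hat s$, so that $\hG=M\rtimes P$. Then $\hat\rho(w)=\delta(w)w$ for a crossed homomorphism $\delta:P\to M$. As $\zeta(\hat t)=\zeta(\hat t_0)$, it vanishes on the boundary word of $P$. The crossed homomorphisms with this property form the group $H^1(\Sigma_g,\partial\Sigma_g;M)$.

Let $\iota:\hG\to M$ be the crossed homomorphism $aw\mapsto a$. Let $\eta$ be any crossed homomorphism from $P$ to $M^*={\rm Hom}(M,\F_p)$, pulled back to $\hG$. The $2$-cocycle $\iota\smile\eta$, with values in $\F_p$, vanishes on $C_2(M)$, on $C_2(P)$ and on $\partial\hat B$. Hence it vanishes on $z(\hat\rho)$, that is,
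$$\langle\delta\smile\eta,[\Sigma_g,\partial\Sigma_g]\rangle=0.$$
As $\eta$ is arbitrary, Poincar\'e--Lefschetz duality gives $\delta=0$.

\subsubsection*{Step 4: cancelling the first two handles}
We keep working in $\hG$, and omit $\hat s$ from the notation. Now $\partial\hat B=-z(u,v)-z(m,n)$ lies in $C_2(M)$, so $\hat B$ has a class in $H=H_3(\hG,M)$. A classifying space of $\hG$ is obtained from one of $M$ by attaching a cylinder over it for each free generator of $P$. So $H$ is generated by the classes
$$\beta(w,\omega)=[\Pi_w\omega],\qquad w\in P,\quad\omega\in H_2(M)=\Lambda^2M.$$
They are linear in $\omega$ and satisfy
\begin{equation}\label{beta}
\partial\beta(w,\omega)=w\omega-\omega,\qquad\beta(ww',\omega)=\beta(w,w'\omega)+\beta(w',\omega).
\end{equation}
We use the moves (M3), whose class in $H$ is zero, and the moves (M5), which take $(u,v;m,n)$ to $(u,v;wm,wn)$ with class $\beta(w,m\wedge n)$.

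Perform (M5) with $w^{-1}$, then the symplectic map $(a,b;a',b')\mapsto(a,b+b';a'-a,b')$, and then (M5) with $w$. By \eqref{beta}, the result is
$$(u,v;m,n)\longmapsto(u,\,v+w^{-1}n;\,m-wu,\,n),\quad\text{with class }-\beta(w,u\wedge w^{-1}n).$$
Accordingly, define a homomorphism
$$f:\Z[P]\otimes_{\Z}M\to M\oplus H,\qquad f(w\otimes n)=\big(w^{-1}n,\,-\beta(w,u\wedge w^{-1}n)\big).$$
Composing these moves and their inverses, we obtain the following.
\begin{itemize}
\item[$(*)$] If $f(\alpha\otimes n)=(e,\xi)$, then for all $v,m$ some sequence of moves of class $\xi$ takes $(u,v;m,n)$ to $(u,v+e;m-\alpha u,n)$.
\end{itemize}
Let $N$ be the subgroup of those $(e,\xi)\in M\oplus H$ such that, for every $v$, some sequence of moves of class $\xi$ takes $(u,v;0,0)$ to $(u,v+e;0,0)$.

Recall that $\Z[P]u=M$. Use $(*)$ with $n=0$, and then ${\rm SL}_2(\Z)$ on the second handle. This joins $(u,v;0,0)$, with class zero, to each of $(u,v;a,0)$, $(u,v;0,a)$ and $(u,v;a,a)$, for every $a\in M$. Now apply $(*)$ to the second handle $(0,n)$ or $(n,n)$. It shows that
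$$f(\alpha\otimes n)\in N\quad\text{whenever }\alpha u=0\text{ or }\alpha u=n.$$
These elements $\alpha\otimes n$ generate the kernel of the surjection $\Z[P]\otimes M\to\Lambda^2M$, $\alpha\otimes n\mapsto\alpha u\wedge n$. So $f$ induces a homomorphism $f':\Lambda^2M\to(M\oplus H)/N$.

For $\xi=\beta(w,u\wedge n)$ we have
$$f'(\partial\xi)=f(w\otimes wn)-f(1\otimes n)=(0,-\xi).$$
By \eqref{beta} these classes generate $H$, so $f'(\partial\xi)=(0,-\xi)$ for every $\xi\in H$. Also $f'(u\wedge e)=(e,0)$. Therefore
\begin{equation}\label{inN}
(e,\xi)\in N\quad\text{whenever }\partial\xi=u\wedge e.
\end{equation}

We return to $\hat t$ and $\hat B$. By $(*)$ we can make $m=0$, and then, as above, $n=0$. The class $\xi$ of $\hat B$ now satisfies $\partial\xi=-u\wedge v$. By \eqref{inN} we can apply moves which make both $v$ and $\xi$ vanish. Projecting to $G$, we have reached $t=(u,0;0,0)\oplus s$ with $B\in C_3(M)$. By (M3) and Lemma \ref{slide} we reach $t=t_0$, with $B$ in the image of $H_3(M)$.

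\subsubsection*{Step 5: the classes coming from $M$}
The realized bordisms from a tuple to itself form a subgroup of $H_3(G)$. By \eqref{cocycle}, it is the same for equivalent tuples. It remains to show that for $t_0$ it contains the image of $H_3(M)$. Let $a,a',a''\in M$. By Lemma \ref{slide} and (M3), $t_0$ is equivalent to $(a,0;a',0)\oplus s$, and so to $(a,a';a',a)\oplus s$.

On the last tuple, (M5) with $s(w)=a''$ realizes the class of the $3$-torus defined by $a,a',a''$. The tuple $(a,0;0,0)\oplus s$ is fixed by $y_1\mapsto y_1x_1^p$. The mapping torus of this twist of the first handle is a circle bundle over a torus with Euler number $\pm p$. Its fibre is sent to $a$, and the two loops of the base to $0$. The classifying map thus factors through a degree one map onto a lens space $\pm L(p,1)$, and so it realizes a generator of $H_3(\langle a\rangle)$.

These two kinds of classes generate $H_3(M)$. Indeed, by the K\"unneth formula it suffices to see that $H_3(\F_p^2)$, which has order $p^3$, is generated by classes from cyclic subgroups. Its dual $H^4(\F_p^2;\Z)$ contains the $p^3$ quadratic forms in two basic characters. These are distinguished by their restrictions to cyclic subgroups, since a non-zero binary quadratic form cannot vanish at $(1,0)$, $(0,1)$ and $(1,1)$. \qed

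\subsection{Proof of Proposition \ref{exist}}
We count lifts against complements, in the manner of Gasch\"utz and of Segal \cite{Se}, using a twisted form of Frobenius' commutator formula.

Let $\Gamma\to G$ be a Schur cover, with kernel $A$, and let $L$ be the preimage of $M$. Let $a_i,b_i\in\Gamma$ lift the entries of $\bar s$, and put $\nu=\widetilde\zeta(t)$. Choose $l_i,l_i'\in L$ uniformly and independently, and let
$$X=\nu^{-1}\prod_{i=1}^g[a_il_i,b_il_i'].$$
The probability $\varpi$ that $X=1$ is the proportion of the $|M|^{2g}$ lifts of $\bar s$ which are bordant to $t$. Since $\Gamma/[L,\Gamma]$ is a central extension of $Q$, and $\bar s$ is bordant to $\bar t$, we always have $X\in[L,\Gamma]$.

The number $\varpi$ is the normalized trace of the mean of $X$ in the regular representation $Y$ of $\Gamma$. Split $Y$ into its $L$-isotypic parts $Y_\psi$, for $\psi\in{\rm Irr}(L)$. They have relative dimensions $\psi(1)^2/|L|$. For $a,b\in\Gamma$, let $E$ be the mean over $l,l'\in L$ of
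$$[al,bl']=al\cdot b\cdot l'(al)^{-1}l'^{-1}\cdot b^{-1}.$$
We claim that $E$ vanishes on $bY_\psi$ unless $a$ and $b$ fix $\psi$, in which case it acts on $Y_\psi$ as $\psi(1)^{-2}$ times a unitary operator.

The mean over $l'$ of $l'(al)^{-1}l'^{-1}$ commutes with $L$ and maps $Y_\psi$ into $a^{-1}Y_\psi$. So it vanishes on $Y_\psi$ unless $a$ fixes $\psi$. In that case write $Y_\psi=V\otimes W$, where $V$ affords $\psi$, and $a=U\otimes U'$ with $U,U'$ unitary. This mean is then $\psi(1)^{-1}\,\overline{{\rm tr}_V(Ul)}\,(1\otimes U'^{-1})$. By Schur orthogonality, the mean over $l$ of $\overline{{\rm tr}_V(Ul)}\,l$ acts as $\psi(1)^{-1}U^{-1}\otimes1$ on $Y_\psi$, and as zero on the other isotypic parts. The claim follows.

As $\bar s$ generates $Q$, only $\Gamma$-invariant characters $\psi$ contribute to $\varpi$. The linear ones are the characters of $L/[L,\Gamma]$. On their isotypic parts $X$ acts trivially, so together they contribute $1/|[L,\Gamma]|$. For a non-linear one, the central subgroup $[L,L]\leq A$ acts by a non-trivial character. This gives a non-zero $G$-invariant alternating form on $M$. It is non-degenerate by the minimality of $M$, so $\psi(1)^2=|M|$. Hence
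$$\varpi\geq|[L,\Gamma]|^{-1}-|M|^{-g}.$$

Let $\tilde u\in L$ lift a non-zero $u\in M$. The commutator map on $L$ is bimultiplicative and $\Gamma$-invariant, and $u$ generates the module $M$. So $[L,L]=\{[\tilde u,l]:l\in L\}$, a quotient of $M/\langle u\rangle$. If $e_1,\dots,e_d$ generate $G$, then $[L,\Gamma]/[L,L]$ is the sum of the $d$ groups $(e_i-1)L^{\rm ab}$, each a quotient of $M$. Thus $|[L,\Gamma]|\leq|M|^{d+1}/2$, and $\varpi\geq|M|^{-d-1}$. So at least $|M|^{2g-d-1}\geq|M|^{d+1}$ lifts of $\bar s$ are bordant to $t$.

A lift which does not generate $G$ generates a complement of $M$, and is determined by that complement. A complement is determined by its elements in the cosets $e_iM$. So at most $|M|^d$ lifts fail to generate. \qed

\subsection{Proof of Proposition \ref{base}}
We need two lemmas. The first uses the cube doubling of Babai and Szemer\'edi \cite{BS}.

\begin{lemm}\label{trivialhandle}
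Every tuple in $Q$ of genus at least $h$ is equivalent to one of the form $\one\oplus r$.
\end{lemm}
\begin{proof}
For a tuple $r=(a_1,b_1;a_2,b_2;\dots)$, let $S(r)$ be the set of first entries of the tuples equivalent to $r$. By (M1) and (M2), it contains every non-empty product $a_{i_1}\cdots a_{i_k}$ with $i_1<\dots<i_k$. We first show that $1\in S(t)$ if $t$ has genus greater than $\lambda(2\lambda+3)$. Suppose not.

A {\it round} starts with a tuple $r$ and the set $C=\{1\}$. While some $a\in S(r)$ has $|Ca\setminus C|>|C|/3$, we make $a$ the first entry of $r$, set this first handle aside, and replace $C$ by $C\cup Ca$. A round uses at most $\lambda$ handles. At its end, the remaining tuple $r$ satisfies
$$S(r)\subset J(C)=\{a\in Q:|Ca\cap C|\geq2|C|/3\}.$$
The set $J(C)$ is symmetric and contains $1$. Since $\sum_{a\in Q}|Ca\cap C|=|C|^2$, it has at most $3|C|/2$ elements.

Starting from $t$, perform $2\lambda+3$ successive rounds, with final sets $C_0,\dots,C_{2\lambda+2}$. Let $a$ be the first entry of what is left. For $j\leq2\lambda$, both $C_{j+1}^{-1}$ and $C_{j+2}a$ lie in $J(C_j)$. They are disjoint, because $C_{j+1}C_{j+2}a\subset S(t)$. So one of $C_{j+1},C_{j+2}$ has at most $3|C_j|/4$ elements. Iterating $\lambda+1$ times gives a non-empty set with at most $(3/4)^{\lambda+1}|Q|<1$ elements, a contradiction.

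If $t$ has genus at least $h$, we can use this $\lambda+1$ times to obtain initial handles $(1,b_0),\dots,(1,b_\lambda)$. As $2^{\lambda+1}>|Q|$, some $b_i$ lies in the subgroup generated by the others. Lemma \ref{slide} finishes the proof.
\end{proof}

The second is Livingston's argument \cite{Li}, keeping track of the bordism.

\begin{lemm}\label{stable}
Let $B$ be a bordism between generating tuples $t,t'$ of the same genus in $Q$. For some $k$, it is realized from $\one^{\oplus k}\oplus t$ to $\one^{\oplus k}\oplus t'$.
\end{lemm}
\begin{proof}
Oriented bordism agrees with homology in degrees at most three. So $B$ is carried by a connected $3$-dimensional cobordism, trivial along $\partial\Sigma_\gamma$, mapped to the classifying space of $Q$. A Heegaard splitting divides it into two compression bodies and a mapping cylinder. Seen from the two ends, the Heegaard surface carries tuples $(1,e_1;\dots;1,e_k)\oplus t$ and $(1,e_1';\dots;1,e_k')\oplus t'$. Each compression body has free fundamental group and the same chain $z$ at both ends, so it contributes the zero bordism. Hence $B$ is realized between these two tuples. Now use Lemma \ref{slide}.
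\end{proof}

The first assertion of Proposition \ref{base} follows at once. Add handles $(1,a)$ until the tuple generates, and then add trivial handles or remove them by Lemma \ref{trivialhandle}.

For the second, by Lemma \ref{stable} it suffices to prove the following for tuples $r,r'$ of genus $\gamma\geq2h$: {\it a bordism realized from $\one\oplus r$ to $\one\oplus r'$ is realized from $r$ to $r'$.} As in \cite{Pu}, we compare trivial handles found in disjoint subsurfaces.

Let $\kappa:F_{\gamma+1}\to F_\gamma$ kill the first handle, so that $r\kappa=\one\oplus r$ and $B(r,\kappa)=0$. A {\it pinch} is a map $q=\kappa\phi$ with $\phi\in\Mod_{\gamma+1}$. By (M1), killing any other handle is a pinch. A {\it reduction} of a tuple $t$ of genus $\gamma+1$ is a pair $(r,q)$ with $q$ a pinch and $t=rq$. Two reductions $(r,q)$ and $(r',q')$ of $t$ are {\it similar} if $B(r,q)-B(r',q')$ is realized from $r$ to $r'$. This is an equivalence relation, and it is preserved when $t,q,q'$ are composed with one mapping class.

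Call a reduction {\it left} if its pinch involves only the first $h$ handles, and {\it right} if it involves only the last $h$. Both kinds exist by Lemma \ref{trivialhandle}. Let $(r,q)$ be left and $(r',q')$ right. Performing both pinches gives a tuple $r''$ and pinches $q_1,q_1':F_\gamma\to F_{\gamma-1}$ with
$$q_1q=q_1'q',\qquad r=r''q_1,\qquad r'=r''q_1'.$$
Write $q_1'=q_1\psi$ with $\psi\in\Mod_\gamma$. Then $r'=r\psi$, and by \eqref{cocycle}
$$B(r,\psi)=B(r'',q_1')-B(r'',q_1)=B(r,q)-B(r',q').$$
So all left and right reductions of $t$ are similar. Call a reduction {\it standard} if it is similar to them.

The group $\Mod_{\gamma+1}$ is generated by Dehn twists which each involve at most two consecutive handles \cite[Section 4.4]{FM}. Since $\gamma+1>2h$, such a twist or its inverse, $\tau$, misses the first $h$ handles or the last $h$, say the first. If $(r,q)$ is a left reduction of $t$, then $q\tau=\tau'q$ with $\tau'\in\Mod_\gamma$. So the reduction $(r,q\tau)$ of $t\tau$ is similar to the left reduction $(r\tau',q)$. Hence composition with any mapping class preserves standard reductions.

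Finally, suppose $r\kappa\phi=r'\kappa$. Then $(r,\kappa\phi)$ and $(r',\kappa)$ are both standard. So $B(r,\kappa\phi)-B(r',\kappa)=B(\one\oplus r,\phi)$ is realized from $r$ to $r'$. \qed

\subsection{Actions with fixed points}
The next corollary makes the stable classification of \cite{CLP} effective. For solvable groups its range is $\gamma\geq d+3$, for any number of branch points.

\begin{coro}\label{branched}
Let $G$ be a finite group and $\gamma\geq\gamma_0(G)$. Let $c_1,\dots,c_k\in G\setminus\{1\}$ have product in $[G,G]$, and let $T\leq H_2(G)$ be generated by the classes $c_j\wedge a$ with $a$ centralizing $c_j$. The actions of $G$ with quotient genus $\gamma$ and $k$ branch points, whose local monodromies are conjugate to $c_1,\dots,c_k$, form exactly $|H_2(G)/T|$ equivalence classes.
\end{coro}
\begin{proof}
Such an action is given by a system $(e_1,\dots,e_k;t)$ which generates $G$, with $e_1\cdots e_k\zeta(t)=1$ and $e_j$ conjugate to $c_j$. It is defined up to mapping classes of the punctured surface.

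We may assume that $t$ alone generates $G$. Indeed, if $t$ has a trivial handle, the slide (M4) around the $j$-th puncture turns it into $(1,e_j)$ and changes nothing else. In $G/R$, this and Lemma \ref{trivialhandle} enlarge the image of $t$ until it is everything. Next we lift through abelian minimal normal subgroups. If $t$ generates $G/M$ but not $G$, it generates a complement of $M$, which is a maximal subgroup. Theorem \ref{general} for this complement provides a trivial handle, and one slide makes $t$ generate.

By Theorem \ref{general} and Lemma \ref{slide}, for any $a\in G$ we may now take $t=(1,a)\oplus s$ with $s$ generating. The identity $e[x,y]=[ex,y]\,yey^{-1}$, followed by an exchange as in (M1), defines a mapping class. It replaces $e_k$ by $e'=ae_ka^{-1}$ and the first handle by $e'^{-1}(e_k,a)e'$. Braid moves bring any $e_j$ to the last place and back, conjugating only $e_j$. So we can arrange $e_j=c_j$ for all $j$. Taking $a$ in the centralizer, we can then change the bordism class of $t$ by any element of $T$. The bordism classes with $\zeta(t)=(c_1\cdots c_k)^{-1}$ form a torsor under $H_2(G)$. By Theorem \ref{general}, there are at most $|H_2(G)/T|$ actions.

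For the converse we use the usual lifting invariant. Let $\Gamma$ be a Schur cover. Above the conjugacy class of each $c_j$, fix one conjugacy class of $\Gamma/T$. It projects bijectively, by the definition of $T$, and so determines lifts $\tilde e_j$. The element $\tilde e_1\cdots\tilde e_k\widetilde\zeta(t)\in H_2(G)/T$ is invariant under mapping classes. By Theorem \ref{general} it takes every value.
\end{proof}

\section{Extension of free actions to handlebodies}

For $c\in H_2(G)$, let $\ell(c)$ be the least number of toral classes with sum $c$, with $\ell(c)=\infty$ if $c\notin M_0(G)$.

\begin{theo}\label{handle}
Consider a free action of a non-trivial finite group $G$, with quotient genus $\gamma$ and class $c$. Let $d=d(G)$.
\begin{enumerate}
\item Let $G$ be solvable and $\gamma\geq d+2$. The action extends to a free action on a handlebody if and only if it extends to a free action on some compact oriented $3$-manifold, that is, if and only if $c=0$.
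\item Let $|G|$ be odd and $\gamma\geq d+3$. The action extends to a handlebody if and only if $c=\sum_{i=1}^\gamma a_i\wedge b_i$ for commuting pairs $(a_i,b_i)$ which together generate $G$. In particular, it does if $\ell(c)\leq\gamma-d$, and it does not if $\ell(c)>\gamma$.
\item Let $G$ be arbitrary and $\gamma\geq30(\log_2|G|)^2$. If the action extends, then it extends to a handlebody.
\end{enumerate}
\end{theo}
\begin{proof}
Let $e_1,\dots,e_d$ generate $G$ and put $s_0=(1,e_1;\dots;1,e_d)$, so that $z(s_0)=0$.

(1) The quotient of a free extension shows that $c=0$. If $c=0$, then by Theorem \ref{main}(1) the action is defined by $\one^{\oplus(\gamma-d)}\oplus s_0$. This homomorphism factors through the fundamental group of the handlebody with meridians $x_1,\dots,x_\gamma$. The corresponding cover is the required handlebody.

(2) The group $G$ is solvable by the Feit--Thompson theorem, so the criterion follows from Theorems \ref{hidalgo} and \ref{main}. If $\ell(c)\leq\gamma-d$, append $s_0$ and trivial handles to $\ell(c)$ commuting pairs with sum $c$.

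(3) By Theorem \ref{samperton}, $c\in M_0(G)$. Put $\mu=\log_2|G|\geq1$. A group of order $p^k$ has Schur multiplier of order at most $p^{k(k-1)/2}$ \cite{Gr}, and the $p$-part of $H_2(G)$ is a quotient of the multiplier of a Sylow $p$-subgroup. So chains of subgroups of $H_2(G)$ have length at most $\mu^2/2$, and $M_0(G)$ is generated by at most $\mu^2/2$ toral classes. Multiples of toral classes are toral, so $\ell(c)\leq\mu^2/2$. Since $d\leq\mu$, we obtain as in (2) a generating tuple of genus $\gamma$ and class $c$ with commuting handles. As $\gamma\geq\gamma_0(G)$, it defines the given action by Theorem \ref{general}. Now apply Theorem \ref{hidalgo}.
\end{proof}

\section{Examples}

\subsection{Example 1: the quadratic threshold}
The order of growth in Theorem \ref{handle}(3) is the right one.

\begin{theo}\label{sharp}
For every $m\geq5$ there is a $3$-group $G$ of order at most $3^{12m}$ with the following property. For each $\gamma$ with $4m+1\leq\gamma<m^2$, some free action of $G$ of quotient genus $\gamma$ extends, but not to a handlebody.
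\end{theo}
\begin{proof}
Let $I,J$ be disjoint sets of $m$ elements, and let $V$ be the $\F_3$-vector space with basis $e_a,f_a$, for $a\in I\cup J$. Let $W\leq\Lambda^2V$ be spanned by
$$\omega_{ij}=(e_i-e_j)\wedge(f_i-f_j),\qquad i\in I,\ j\in J.$$
(Complete bipartite graphs are used in a similar way in \cite{DJL}.) Write $\sum k_{ij}\omega_{ij}=\sum_{a,b}L_{ab}\,e_a\wedge f_b$. The matrix $L$ is symmetric, $L_{ij}=-k_{ij}$, and $L_{ab}=0$ for distinct $a,b$ both in $I$ or both in $J$. In particular, the $\omega_{ij}$ are linearly independent. If this bivector is decomposable, then $L$ has rank at most one, so $L=\pm xx^{T}$. The vector $x$ then has at most one non-zero coordinate in $I$ and one in $J$. Hence every decomposable element of $W$ is a multiple of a single $\omega_{ij}$.

There are fewer than $3^{8m}$ decomposable bivectors outside $W$. A random linear map $\Lambda^2V/W\to\F_3^{8m}$ kills each of them with probability $3^{-8m}$. So there is a linear surjection $\theta:\Lambda^2V\to Z$, with $\dim Z\leq8m$, which kills $W$ and none of them. Let $G=V\times Z$, with product
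$$(v,z)(v',z')=(v+v',\,z+z'+\theta(v\wedge v')).$$
Then $|G|\leq3^{12m}$, $[G,G]=Z$ and $d(G)=4m$. Two elements lying over $v,v'$ commute exactly when $\theta(v\wedge v')=0$.

Each $\omega_{ij}\in\Lambda^2V=H_2(V)$ is therefore the image of a toral class of $G$. Let $c$ be the sum of these $m^2$ classes. Every toral class of $G$ maps to a multiple of a single $\omega_{ij}$, so $\ell(c)=m^2$. By Theorem \ref{main}(2), $c$ is the class of a free action of any quotient genus $\gamma\geq4m+1$. This action extends by Theorem \ref{samperton}. If $\gamma<m^2$, it does not extend to a handlebody, by Theorem \ref{hidalgo}.
\end{proof}

\begin{coro}
Let $\gamma^*(n)$ be the largest quotient genus of a free action of a group of order at most $n$ which extends, but not to a handlebody. For $n\geq3^{60}$,
$$\big\lfloor\tfrac1{12}\log_3n\big\rfloor^2-1\leq\gamma^*(n)<30(\log_2n)^2.$$
\end{coro}

\subsection{Example 2: the dependence on $d$}
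Consider a free action of $G=\F_p^d$ with class zero. Then $H^1(G;\F_p)$ is a $d$-dimensional isotropic subspace of $H^1(S/G;\F_p)$, so $\gamma\geq d$. Hence the bijection of Theorem \ref{main} fails for $\gamma<d$.

\subsection{Example 3: non-solvable groups}
For every $\gamma\geq2$, Funar and Lochak \cite{FL} constructed non-abelian finite simple quotients of the closed surface group of genus $\gamma$ with characteristic kernel. Such a kernel contains no non-separating simple loop, as it would then contain all of them. So the corresponding tuple is not equivalent to one with a trivial handle. If $H_2(G)$ classified the free actions of this group in both genera $\gamma-1$ and $\gamma$, it would be. Finite simple groups have two generators, so no range depending only on $d(G)$ is valid for all finite groups.

\section{Final remarks}

Let $G$ act on $S$, freely or not, with quotient genus $\gamma\geq\gamma_0(G)$. By Theorem \ref{general} and the proof of Corollary \ref{branched}, the cover $S\to S/G$ is trivial over a subsurface of genus two with connected boundary. For such covers, Looijenga \cite[Theorem 1.1]{Lo} proved that the $G$-equivariant diffeomorphisms of $S$ have no non-zero finite orbit in $H_1(S)$, and that their image in the centralizer of $G$ in ${\rm Sp}(H_1(S))$ has finite index. Thus the Putman--Wieland property and arithmeticity hold for every action of a solvable group with $\gamma\geq d+3$.

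We leave two questions open. Does one trivial handle suffice in Theorem \ref{main}(1), as it does in Dunwoody's theorem? Can the index $|G/R|$ in Theorem \ref{general} be replaced by the largest order of a non-abelian composition factor of $G$?

\end{document}
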